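\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assn}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bv}{\mathbf v}
\newcommand{\bP}{\mathbf P}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bphi}{{\boldsymbol\varphi}}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the incompressible limit for weakly asymmetric
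exclusion processes with collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the incompressible limit of van Meurs,
Tsunoda and Xu for weakly asymmetric exclusion processes with collisions. It
uses neither a spectral gap nor the equivalence of ensembles, and it applies to
every finite velocity set and to a wider range of asymmetries. The limit is a
system of Burgers equations projected onto the collision invariants. When these
are just mass and momentum, it is the system of van Meurs, Tsunoda and Xu.
Otherwise their theorem can fail as stated, and we determine exactly when it
holds.
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic lattice gases are among the few microscopic models from which the
equations of viscous incompressible flow can be derived rigorously. Their
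particles carry velocities from a finite set $\cV\subset\R^d$. Particles of
equal velocity perform an exclusion process, and particles at a common site
change their velocities by collisions. An \emph{incompressible limit} describes
the evolution of a small perturbation of equilibrium on the diffusive time scale.

The first such limit for these gases is due to Esposito, Marra and Yau
\cite{EMY}, in dimensions $d\ge3$. Quastel and Yau \cite{QY} extended it to weak
solutions. Beltr\'an and Landim \cite{BL} reached all dimensions by using weakly
asymmetric jumps of mesoscopic length, under a spectral gap hypothesis. For a
single species with nearest-neighbor jumps, Jara, Landim and Tsunoda \cite{JLT}
derived the viscous Burgers equation from an estimate of Jara and Menezes
\cite{JM}.

The work closest to ours is that of van Meurs, Tsunoda and Xu \cite{MTX}. They
treat collisions together with nearest-neighbor jumps of asymmetry $N^{a-1}$ on a
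torus of side $N$. They assume that the relaxation time in boxes of side $M$ is
$O(M^\kappa)$ and that $a<d/(\kappa+2d)$. Their main result
\cite[Theorem 2.7]{MTX} asserts that the relative entropy with respect to a local
equilibrium stays of order $o(N^{d-2a})$. The proof goes through the
Feynman--Kac formula, a decomposition into micro-canonical ensembles, a
perturbation bound for the top eigenvalue, the spectral gap and the equivalence
of ensembles.

Our purpose is to give a proof that needs none of these tools. The statement we
obtain, Theorem \ref{t}, differs from theirs in two respects.
\begin{enumerate}
\item Nothing is assumed about the finite set $\cV$, and the range of $a$ is
$0<a<d/(d+2)$. This contains the range in \cite{MTX}, because necessarily
$\kappa\ge2$.
\item The limit equation involves \emph{all} collision invariants. It is the
equation of \cite{MTX} when mass and momentum are the only ones.
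\end{enumerate}
The second difference cannot be avoided. The hypotheses of \cite{MTX} allow
further invariants when the velocities do not lie on a lattice, and then
\cite[Theorem 2.7]{MTX} can be false. An explicit counterexample has
$\cV=\{\pm1,\pm\sqrt2\}$. Corollary \ref{c} proves that theorem in every
instance in which it is true, by giving a necessary and sufficient condition for
its conclusion.

The proof uses Yau's relative entropy method \cite{Yau}. In spin variables
$\sigma=\pm1$, the entropy production consists of products of two centered spins
and of a linear term orthogonal to the collision invariants. The collision
current equals such a linear term plus products of three spins. Hence only
products of two or three spins have to be estimated. We do so by carrying two of
the factors to random positions in two disjoint boxes, where they turn into block
averages. This uses exchanges only, so the question of how exchanges and
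collisions mix together never arises.

The individual devices are known. The a priori bound on the Dirichlet form and
the transport of particles along paths go back to \cite{GPV}; see
\cite[Chapter 5]{KL}. Factors of a product are replaced by block averages in
\cite{GJS,JM}. The Gaussian argument in Lemma \ref{l:block} is from \cite{HKZ}.
That entropy dissipation forces a small perturbation into the space of collision
invariants is a basic idea of kinetic theory \cite{BGL}, where spurious
invariants of discrete models are also well known \cite{BC}. Our contribution is
to combine the polynomial identity \eqref{J} with the transport argument so that
the ergodic theory of the lattice gas is not needed. We do not expect the bound
$d/(d+2)$ to be optimal; for one species, \cite{JLT} reaches larger values of $a$.

Section \ref{s:set} describes the model and states the results. Theorem \ref{t}
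is proved in Section \ref{s:ent}, using a Boltzmann--Gibbs principle which is
established in Section \ref{s:BG}. Section \ref{s:V} serves only to compare our
hypotheses with those of \cite{MTX}, and contains the counterexample.

\section{Setting and main result}\label{s:set}

Fix $d\ge1$, a finite set $\cV\subset\R^d$ and $a\in(0,1)$. Let
$\T_N^d=(\Z/N\Z)^d$ and $X_N=\{0,1\}^{\T_N^d\times\cV}$. For $\eta\in X_N$, the
number of particles of velocity $v$ at $x$ is $\eta_x(v)$. A \emph{collision} is
a quadruple $q=(v,w,v',w')$ of distinct velocities with $v+w=v'+w'$, and $\cQ$ is
the set of collisions.\footnote{Distinctness is implicit in \cite{MTX}: a
quadruple with a repeated entry either has rate zero or does not conserve mass.}
For large $N$, the process has the generator $L_N=N^2(L_N^{ex}+L_N^c)$, where
\begin{align*}
L_N^{ex}F(\eta)&=\sum_{v\in\cV}\sum_{|x-y|=1}\eta_x(v)(1-\eta_y(v))
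 \Big(1+\frac{(y-x)\cdot v}{N^{1-a}}\Big)\big[F(\eta^{x,y,v})-F(\eta)\big],\\
L_N^{c}F(\eta)&=\sum_{x\in\T_N^d}\sum_{q\in\cQ}
 \eta_x(v)\eta_x(w)(1-\eta_x(v'))(1-\eta_x(w'))\big[F(\eta^{x,q})-F(\eta)\big].
\end{align*}
In $\eta^{x,y,v}$ the values $\eta_x(v)$ and $\eta_y(v)$ are exchanged. In
$\eta^{x,q}$ the particles $v,w$ at $x$ are replaced by $v',w'$. We write
$\mu_t^N$ for the law at time $t$ and $\mu^N=\mu_0^N$. From now on we identify
$\eta$ with the spin configuration $\sigma=2\eta-1$.

\subsection{Conserved quantities}

Let $\ip{\cdot,\cdot}$ be the Euclidean inner product on $\R^\cV$, and let
$(\mathbf 1_v)_{v\in\cV}$ be the standard basis. For $q=(v,w,v',w')\in\cQ$ put
$\gamma_q=\mathbf 1_v+\mathbf 1_w-\mathbf 1_{v'}-\mathbf 1_{w'}$. The space of
\emph{collision invariants} is
\[
\cK:=\{g\in\R^\cV:\ip{g,\gamma_q}=0\text{ for all }q\in\cQ\}.
\]
For $g\in\cK$, no collision changes $\ip{g,\sigma_x}$. The space $\cK$ contains
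the space $\cM$ of affine functions of $v$, which represents mass and momentum.
Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto $\cK$ and $\cM$.

\subsection{Product measures}

For a field $\lambda:\T_N^d\times\cV\to\R$ define
\[
\nu[\lambda](\sigma):=\prod_{x,v}
\frac{e^{\lambda_x(v)\sigma_x(v)}}{2\cosh\lambda_x(v)}.
\]
Under this measure $\sigma_x(v)$ has mean $\tanh\lambda_x(v)$. The uniform
measure is $\nu_*:=\nu[0]$. The relative entropy is
$H(\mu|\nu)=\sum_\sigma\mu(\sigma)\log(\mu(\sigma)/\nu(\sigma))$.

\subsection{The incompressible limit}

For $u:[0,T]\times\T^d\to\R^\cV$, where $\T^d=\R^d/\Z^d$, let
$B(u)(v):=v\cdot\nabla\big(u(v)^2\big)$. Our limit equation, for $u$ with values
in $\cK$, is
\begin{equation}\label{E}
\partial_tu=\Delta u+\Pi B(u).
\end{equation}

\subsection{The assumptions of van Meurs, Tsunoda and Xu}

Theorem \ref{t} does not use this subsection, which recalls the framework of
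\cite{MTX}. Write $\bv=(1,v)\in\R^{d+1}$.

\begin{assn}\label{a:A}
The vectors $\bv$, $v\in\cV$, span $\R^{d+1}$. Equivalently,
$A_\cV:=2\big[\sum_v\bv\otimes\bv\big]^{-1}$ exists.
\end{assn}

Let $\Lambda_M=\{-M,\dots,M\}^d$. Let $L_M$ generate the symmetric exclusion
process and the collisions inside $\Lambda_M$, all at rate one. An
\emph{ensemble} is a level set of $\sum_{x\in\Lambda_M}\sum_v\bv\,\eta_x(v)$ in
$\{0,1\}^{\Lambda_M\times\cV}$, equipped with the uniform measure.

\begin{assn}\label{a:sg}
There are $C,\kappa>0$ such that
$\operatorname{Var}(F)\le CM^\kappa E[F\,(-L_MF)]$ for every $M\ge1$, every
ensemble and every function $F$ on it.
\end{assn}

Under Assumption \ref{a:A}, the equation considered in \cite{MTX} is
\begin{equation}\label{Ephi}
\partial_t\bphi=\Delta\bphi+\sum_{v\in\cV}(\bv\cdot A_\cV\bphi)\,
\big(v\cdot\nabla(\bv\cdot A_\cV\bphi)\big)\,\bv,
\qquad \bphi:[0,T]\times\T^d\to\R^{d+1}.
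\end{equation}
We have $(\Pi_0g)(v)=\frac12\bv\cdot A_\cV\sum_w\mathbf w\,g(w)$. Hence the
isomorphism from $\R^{d+1}$ to $\cM$ given by $u(v):=\bv\cdot A_\cV\bphi$ turns
\eqref{Ephi} into
\begin{equation}\label{E0}
\partial_tu=\Delta u+\Pi_0B(u).
\end{equation}
Let $\bP(\blam)=\sum_v\bv\,e^{\blam\cdot\bv}/(1+e^{\blam\cdot\bv})$. Since
$\nabla\bP(\bzero)=(2A_\cV)^{-1}$, this map has a smooth local inverse. The
reference measure of \cite{MTX} is $\nu[\lambda^N(t)]$, where
\begin{equation}\label{lamMTX}
\lambda^N_x(t,v)=\tfrac12\,\bv\cdot\bP^{-1}\big(\bP(\bzero)+N^{-a}\bphi(t,\tfrac xN)\big)
=N^{-a}u(t,\tfrac xN,v)+O(N^{-2a}).
\end{equation}

\subsection{Main result}

The class $C^{1,3}$ consists of the functions with one continuous time derivative
and three continuous space derivatives.

\begin{thm}[Main]\label{t}
Let $\cV$ be any finite set, $0<a<d/(d+2)$ and
$u\in C^{1,3}([0,T]\times\T^d;\cK)$. Let $\nu_t^N=\nu[\lambda^N(t)]$, where
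$N^a\lambda_x^N(t,v)-u(t,x/N,v)\to0$ uniformly in $t,x,v$. Suppose that
$H(\mu^N|\nu_0^N)=o(N^{d-2a})$.
\begin{enumerate}[label=(\roman*)]
\item If $u$ solves \eqref{E}, then
$\sup_{t\le T}H(\mu_t^N|\nu_t^N)=o(N^{d-2a})$.
\item Conversely, if $H(\mu_t^N|\nu_t^N)=o(N^{d-2a})$ for every $t\in[0,T]$, then
$u$ solves \eqref{E}.
\end{enumerate}
\end{thm}

The next statement has exactly the hypotheses of \cite[Theorem 2.7]{MTX}.

\begin{cor}\label{c}
Let Assumptions \ref{a:A} and \ref{a:sg} hold, and let $0<a<d/(\kappa+2d)$. Let
$\bphi\in C^{1,3}$ solve \eqref{Ephi} on $[0,T]$, define $\nu_t^N$ by
\eqref{lamMTX}, and suppose that $H(\mu^N|\nu_0^N)=o(N^{d-2a})$. Then
\begin{equation}\label{concl}
H(\mu_t^N|\nu_t^N)=o(N^{d-2a})\quad\text{for all }t\in[0,T]
\end{equation}
holds if and only if $u=\bv\cdot A_\cV\bphi$ satisfies
\begin{equation}\label{cond}
\Pi B(u)=\Pi_0B(u)\quad\text{on }[0,T]\times\T^d.
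\end{equation}
In particular, \eqref{concl} always holds if $\cK=\cM$. The same is true for all
$0<a<d/(d+2)$ without Assumption \ref{a:sg}.
\end{cor}

\begin{proof}
Proposition \ref{p}(i) below gives $d/(\kappa+2d)<d/(d+2)$. By \eqref{lamMTX},
Theorem \ref{t} applies. The solution $u$ of \eqref{E0} solves \eqref{E} exactly
when \eqref{cond} holds.
\end{proof}

\subsection{Discussion on the admissible sets $\cV$}

\begin{prop}\label{p}
Let Assumptions \ref{a:A} and \ref{a:sg} hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\kappa\ge2$.
\item We have $\cK=\cM$ if and only if $\cV$ lies in a translate of a lattice,
that is, if and only if some invertible affine map sends $\cV$ into $\Z^d$.
\end{enumerate}
\end{prop}

By \cite[Proposition 2.6]{MTX}, both assumptions hold for
$\cV=\{v_*\pm v^1,\dots,v_*\pm v^n\}$ whenever $v^1,\dots,v^n$ span $\R^d$ and
are linearly independent over $\Z$. In this family, $\cK=\cM$ if and only if
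$n=d$. In Section \ref{s:ex} we show that \eqref{cond}, and hence \eqref{concl},
can fail for its member $\cV=\{\pm1,\pm\sqrt2\}\subset\R$.

The reason is as follows. Let $K_v$ count the particles of velocity $v$ in a box.
The momentum $(K_1-K_{-1})+\sqrt2\,(K_{\sqrt2}-K_{-\sqrt2})$ determines each
bracket separately, so the third invariant does not destroy ergodicity on the
ensembles. However, the momentum can be close to zero while both brackets are
comparable to the volume. The mean of $\eta_x(1)-\eta_x(-1)$ in such an ensemble
is of order one, whereas its mean under the Gibbs measure with the same mass and
momentum is close to zero. Thus the equivalence of ensembles, which the proof of
\cite[Lemma 4.3]{MTX} invokes for an arbitrary finite $\cV$, fails for this set.

It is conjectured in \cite[Section 1]{MTX} that the spectral gap is unnecessary
when mass and momentum are the only conserved quantities. Corollary \ref{c}
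confirms this, provided that the hypothesis is read as $\cK=\cM$.

\section{Proof of Theorem \ref{t}: the relative entropy method}\label{s:ent}

\subsection{Notation}

We put $\e=N^{-a}$, take $N$ large and drop the superscript $N$ from measures.
Constants $C$ and error terms $O(\cdot)$ are uniform in $N,t,x,\sigma$. Sums over
$x,j,v$ run over $\T_N^d$, $\{1,\dots,d\}$ and $\cV$, and the argument $v$ is
often omitted. For a function $g$ on $\T^d$ we write $g_x=g(x/N)$ and
\[
\nabla_j^Ng_x=N(g_{x+e_j}-g_x),\qquad
\Delta^Ng_x=N\sum_j\big(\nabla_j^Ng_x-\nabla_j^Ng_{x-e_j}\big).
\]
For fields, $h\cdot h'$ and $|h|$ are the Euclidean inner product and norm.

The dynamics is generated by a family $\cT$ of $O(N^d)$ involutions of $X_N$:
\begin{equation}\label{L}
L_NF(\sigma)=N^2\sum_{\tau\in\cT}c_\tau(\sigma)\,[F(\tau\sigma)-F(\sigma)].
\end{equation}
There are two kinds.
\begin{itemize}
\item The exchange $\tau_{x,j,v}$ swaps $\sigma_x(v)$ and $\sigma_{x+e_j}(v)$.
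Its rate is $c_\tau=1+\frac{v_js}{2\e N}$, where
$s=\sigma_x(v)-\sigma_{x+e_j}(v)$.
\item The collision $\tau_{x,q}$ flips the four spins
$(\sigma_x(v),\sigma_x(w),\sigma_x(v'),\sigma_x(w'))$ if they equal
$\pm(1,1,-1,-1)$, and does nothing otherwise. Its rate is $c_\tau=\frac12$,
because $\cQ$ also contains the reverse of $q$.
\end{itemize}
All rates are at least $\frac12$. The differences $s$ sum to zero over $x$, so
$\sum_\tau c_\tau(\tau\sigma)=\sum_\tau c_\tau(\sigma)$. The adjoint of $L_N$ for
the counting measure is therefore
\begin{equation}\label{Lstar}
L_N^*F(\sigma)=N^2\sum_{\tau\in\cT}c_\tau(\tau\sigma)\,[F(\tau\sigma)-F(\sigma)].
\end{equation}
In particular, $L_N^*\nu_*=0$.

For a probability measure $\mu$ and a bijection $\rho$ of $X_N$, set
\[
\delta_\mu(\rho):=\sum_\sigma|\mu(\rho\sigma)-\mu(\sigma)|,\qquad
D(\mu):=\sum_{\tau\in\cT}\delta_\mu(\tau).
\]
The triangle inequality and a change of variables give
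\begin{equation}\label{delta}
\delta_\mu(\rho\rho')\le\delta_\mu(\rho)+\delta_\mu(\rho'),\qquad
\big|E_\mu[F\circ\rho]-E_\mu[F]\big|\le\|F\|_\infty\,\delta_\mu(\rho).
\end{equation}

\subsection{Preliminary computations}

We will use the entropy inequality $E_\mu[F]\le H(\mu|\nu)+\log E_\nu[e^F]$ and
two standard lemmas.

\begin{lem}\label{l:prod}
Let $\lambda,h$ be fields and $\bs=\sigma-\tanh\lambda$. For every probability
measure $\mu$,
\begin{gather}
E_{\nu[\lambda]}\big[e^{h\cdot\bs}\big]\le e^{|h|^2/2},\label{subG}\\
H(\mu|\nu[\lambda+h])\le2H(\mu|\nu[\lambda])+|h|^2.\label{change}
\end{gather}
\end{lem}

\begin{proof}
The logarithm of the expectation in \eqref{subG} is the sum over $x,v$ of
$\log\cosh(\lambda+h)-\log\cosh\lambda-h\tanh\lambda$. Each term is at most
$h^2/2$, since $(\log\cosh)''\le1$. Next,
\[
H(\mu|\nu[\lambda+h])=H(\mu|\nu[\lambda])+E_\mu[-h\cdot\bs]
+\log E_{\nu[\lambda]}\big[e^{h\cdot\bs}\big].
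\]
Apply the entropy inequality to the middle term and use \eqref{subG} twice.
\end{proof}

\begin{lem}[Yau's inequality; cf.\ \cite{Yau,JM}]\label{l:Yau}
Let $(\nu_t)$ be a $C^1$ family of positive probability measures. Put
$f_t=\mu_t/\nu_t$ and $V_t=(L_N^*\nu_t-\partial_t\nu_t)/\nu_t$. Then
\[
H(\mu_t|\nu_t)+\frac{N^2}2\int_0^t\sum_{\tau\in\cT}
E_{\nu_s}\Big[\big(\sqrt{f_s\circ\tau}-\sqrt{f_s}\big)^2\Big]ds
\le H(\mu_0|\nu_0)+\int_0^tE_{\mu_s}[V_s]\,ds.
\]
\end{lem}

\begin{proof}
By continuity in $\mu_0$ we may assume that $\mu_0$, and hence each $\mu_t$, is
positive. Then
$\frac d{dt}H(\mu_t|\nu_t)=E_{\nu_t}[f_tL_N\log f_t]-E_{\mu_t}[\partial_t\nu_t/\nu_t]$.
In the first term use
\[
\alpha\log(\beta/\alpha)\le2\sqrt\alpha\,(\sqrt\beta-\sqrt\alpha)
=\beta-\alpha-(\sqrt\beta-\sqrt\alpha)^2,
\]
together with $c_\tau\ge\frac12$ and
$E_{\nu_t}[L_Nf_t]=E_{\mu_t}[L_N^*\nu_t/\nu_t]$.
\end{proof}

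By \eqref{change}, changing $\lambda^N$ uniformly by $o(\e)$ affects neither the
hypothesis nor the entropy bounds in Theorem \ref{t}. We may thus assume that
$\lambda^N_x(t)=\e u_x(t)$. For the rest of this section,
\[
\nu_t=\nu[\e u(t)],\qquad m_x=\tanh(\e u_x)=\e u_x+O(\e^3),\qquad
\bs=\sigma-m,\qquad H_t=H(\mu_t|\nu_t).
\]

\begin{lem}\label{l:apriori}
We have $\sup_{t\le T}H(\mu_t|\nu_*)\le C\e^2N^d$ and
$\int_0^TD(\mu_t)\,dt\le C\e N^{d-1}$.
\end{lem}

\begin{proof}
By \eqref{change}, $H(\mu_0|\nu_*)\le C\e^2N^d$. Apply Lemma \ref{l:Yau} to the
constant family $\nu_*$, for which $V_t=0$. This gives the first bound. By the
Cauchy--Schwarz inequality,
$\delta_\mu(\tau)^2\le4\sum_\sigma\big(\sqrt{\mu(\tau\sigma)}-\sqrt{\mu(\sigma)}\big)^2$,
so the same application gives
\[
\int_0^T\sum_{\tau\in\cT}\delta_{\mu_t}(\tau)^2\,dt
\le8N^{-2}H(\mu_0|\nu_*)\le C\e^2N^{d-2}.
\]
The second bound follows by Cauchy--Schwarz in $(t,\tau)$.
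\end{proof}

\subsection{Entropy production}

We compute $V_t$ from \eqref{Lstar}. Collisions do not contribute, because
$u_x\in\cK$ implies $\nu_t\circ\tau_{x,q}=\nu_t$. For $\tau=\tau_{x,j,v}$, put
$g=\nabla_j^Nu_x(v)$. Then $\nu_t(\tau\sigma)/\nu_t(\sigma)=e^{\e gs/N}$, and the
contribution of $\tau$ to $L_N^*\nu_t/\nu_t$ is
\[
N^2\Big(1-\frac{v_js}{2\e N}\Big)\big(e^{\e gs/N}-1\big)
=\e Ngs-\frac{s^2}2\,G_{x,j}+O(\e/N),
\qquad G_{x,j}:=v_jg-\e^2g^2.
\]
We have $s^2=2-2\sigma_x\sigma_{x+e_j}$ and
$\partial_t\log\nu_t=\e\sum_{x,v}\partial_tu_x\,\bs_x$. After a summation by
parts we find, up to a term independent of $\sigma$,
\[
V_t=\e\sum_{x,v}(\Delta^Nu_x-\partial_tu_x)\,\bs_x
+\sum_{x,j,v}G_{x,j}\,\sigma_x\sigma_{x+e_j}+O(\e N^{d-1}).
\]
Substitute $\sigma=m+\bs$ in the second sum. The coefficient of $\bs_x$ which
this produces is
\[
\sum_j\big(G_{x,j}m_{x+e_j}+G_{x-e_j,j}m_{x-e_j}\big)
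=\e B(u)_x+O(\e^3+\e/N).
\]
Since $\Delta^Nu_x=(\Delta u)_x+O(1/N)$, we arrive at
\begin{equation}\label{V}
V_t=\e\sum_x\ip{r_x,\bs_x}+\sum_{x,j,v}G_{x,j}\,\bs_x\bs_{x+e_j}
+O\big((\e^3+\e/N)N^d\big),
\end{equation}
where $r:=\Delta u+B(u)-\partial_tu$. The term independent of $\sigma$ is
absorbed in the error, because $V_t$ and both sums in \eqref{V} have mean zero
under $\nu_t$.

\subsection{Application of the Boltzmann--Gibbs principle}

Let $\ell=\lfloor(N/\e)^{1/(d+1)}\rfloor$ and $\omega=(\e/N)^{d/(d+1)}$. Then
$\ell=o(N)$ and $\ell^{-d}+\ell\e/N\le C\omega$. The condition $a<d/(d+2)$ says
precisely that $\omega=o(\e^2)$. We apply Theorem \ref{t:BG} below to $\mu_s$,
with $\lambda=\e u(s)$ and $b=C\e/N$, and integrate in time using Lemma
\ref{l:apriori}. For all $j,v,q$ and $t\le T$ this gives
\begin{align}
\int_0^t\sum_x\big|E_{\mu_s}[\bs_x(v)\bs_{x+e_j}(v)]\big|\,ds
&\le C\int_0^tH_s\,ds+C\omega N^d,\label{two}\\
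\int_0^T\sum_x\big|E_{\mu_s}[\ip{\gamma_q,\sigma_x}]\big|\,ds
&\le C\e^2N^d.\label{one}
\end{align}

\begin{proof}[Proof of Theorem \ref{t}(i)]
By \eqref{E}, $r=B(u)-\Pi B(u)$ takes values in
$\cK^\perp=\operatorname{span}\{\gamma_q\}$. Hence $r_x$ is a linear combination
of the $\gamma_q$ with bounded coefficients. Since $\ip{\gamma_q,u_x}=0$, we have
$\ip{\gamma_q,\bs_x}=\ip{\gamma_q,\sigma_x}+O(\e^3)$. So \eqref{one} controls the
first sum in \eqref{V}. As $G_{x,j}$ is bounded, \eqref{two} controls the second.
Lemma \ref{l:Yau} now yields
\[
H_t\le H_0+C\int_0^tH_s\,ds+C(\e^3+\omega)N^d.
\]
By Gronwall's lemma,
$\sup_{t\le T}H_t\le C\big(H_0+(\e^3+\omega)N^d\big)=o(\e^2N^d)$.
\end{proof}

\subsection{The converse}

This part is needed only to show that \eqref{cond} is necessary.

\begin{proof}[Proof of Theorem \ref{t}(ii)]
By \eqref{change} and Lemma \ref{l:apriori}, $H_t\le C\e^2N^d$ uniformly in $t$.
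Hence $\int_0^TH_t\,dt=o(\e^2N^d)$ by dominated convergence. The entropy
inequality and \eqref{subG} with $h=E_{\mu_t}[\bs]$ give $|h|^2\le2H_t$. Thus
$\sum_{x,v}|E_{\mu_t}[\sigma_x]-m_x|=o(\e N^d)$, both for each $t$ and after
integration in $t$. Together with \eqref{two} and $m_x=O(\e)$, this implies
\[
\int_0^T\sum_{x,j,v}\big|E_{\mu_t}[\sigma_x\sigma_{x+e_j}]-m_xm_{x+e_j}\big|\,dt
=o(\e^2N^d).
\]
Take a smooth $g:\T^d\to\cK$ and let $W=\sum_x\ip{g_x,\sigma_x}$. Collisions
preserve $W$, so \eqref{L} gives
\[
L_NW=\sum_{x,v}\Delta^Ng_x\,\sigma_x
-\frac1\e\sum_{x,j,v}v_j\nabla_j^Ng_x\,\sigma_x\sigma_{x+e_j}.
\]
Divide the identity $E_{\mu_t}[W]-E_{\mu_0}[W]=\int_0^tE_{\mu_s}[L_NW]\,ds$ by
$\e N^d$, let $N\to\infty$ and integrate by parts. The result is
\[
\int_{\T^d}\ip{g,u(t)-u(0)}=\int_0^t\int_{\T^d}\ip{g,\Delta u+B(u)}\,ds.
\]
Since $g$ and $t$ are arbitrary and $u$ takes values in $\cK$, this is \eqref{E}.
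\end{proof}

\section{Boltzmann--Gibbs principle}\label{s:BG}

The estimates of this section are static. Let $\mu$ be any probability measure on
$X_N$, and let $\ell\ge1$ be an integer with $2\ell+3\le N$. Let $\lambda$ be a
field with $|\lambda_{x+e_j}(v)-\lambda_x(v)|\le b$ for all $x,j,v$, and put
$\bs=\sigma-\tanh\lambda$. Constants depend only on $d$.

\begin{thm}\label{t:BG}
\begin{enumerate}[label=(\roman*)]
\item Let $k\in\{2,3\}$, and let $(z_1,w_1),\dots,(z_k,w_k)$ be distinct elements
of $\{0,e_1,\dots,e_d\}\times\cV$. Then
\[
\sum_x\Big|E_\mu\Big[\prod_{i=1}^k\bs_{x+z_i}(w_i)\Big]\Big|
\le C\Big(H(\mu|\nu[\lambda])+\ell D(\mu)+(\ell^{-d}+\ell b)N^d\Big).
\]
\item For every $q\in\cQ$,
\[
\sum_x\big|E_\mu[\ip{\gamma_q,\sigma_x}]\big|
\le C\Big(H(\mu|\nu_*)+\ell D(\mu)+\ell^{-d}N^d\Big).
\]
\end{enumerate}
\end{thm}

We first estimate block averages.

\begin{lem}\label{l:block}
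Let $Q\subset\T_N^d$ have $\ell^d$ points, and let
$(Sh)_x=\ell^{-d}\sum_{y\in Q}h_{x+y}$. For every $w\in\cV$,
\[
E_\mu\big[|S\bs(w)|^2\big]\le4H(\mu|\nu[\lambda])+2\ell^{-d}N^d.
\]
\end{lem}

\begin{proof}
The eigenvalues of $SS^*$ lie in $[0,1]$, and $\tr SS^*=\ell^{-d}N^d$. Let $Z$ be
a standard Gaussian vector indexed by $\T_N^d$. By \eqref{subG},
\begin{align*}
E_{\nu[\lambda]}\big[e^{|S\bs(w)|^2/4}\big]
&=E_ZE_{\nu[\lambda]}\big[e^{S^*Z\cdot\bs(w)/\sqrt2}\big]
\le E_Z\big[e^{|S^*Z|^2/4}\big]\\
&=\det\big(I-\tfrac12SS^*\big)^{-1/2}\le e^{\frac12\tr SS^*}.
\end{align*}
The last step uses $-\log(1-\alpha)\le2\alpha$ for $0\le\alpha\le\frac12$. Now
apply the entropy inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BG}]
(i) Let $F_x=\prod_i\bs_{x+z_i}(w_i)$. The boxes $Q_1=\{2,\dots,\ell+1\}^d$ and
$Q_2=-Q_1$ are disjoint from each other and from $\{0,e_1,\dots,e_d\}$. Fix
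$y_1\in Q_1$ and $y_2\in Q_2$. Let $\rho_x$ be the map which swaps the spins
$\sigma_{x+z_i}(w_i)$ and $\sigma_{x+y_i}(w_i)$ for $i=1,2$.

Swapping the two ends of a lattice path of $n$ steps is a composition of $2n-1$
nearest-neighbor exchanges, forth and back along the path. So $\rho_0$ is a
product of at most $C\ell$ exchanges, and $\rho_x$ is the product of their
translates by $x$. The translates of one exchange are distinct members of $\cT$.
Hence \eqref{delta} gives
\[
\sum_x\big|E_\mu[F_x]-E_\mu[F_x\circ\rho_x]\big|
\le8\sum_x\delta_\mu(\rho_x)\le C\ell D(\mu).
\]
Let $R_x=1$ if $k=2$ and $R_x=\bs_{x+z_3}(w_3)$ if $k=3$. This factor is
unchanged by $\rho_x$, and $|R_x|\le2$. Since $\tanh\lambda$ varies by at most
$C\ell b$ between $x+z_i$ and $x+y_i$,
\[
F_x\circ\rho_x=\bs_{x+y_1}(w_1)\,\bs_{x+y_2}(w_2)\,R_x+O(\ell b).
\]
Average over $y_1\in Q_1$ and $y_2\in Q_2$. With $S_i$ the averaging operator of
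$Q_i$, we obtain
\[
\sum_x|E_\mu[F_x]|\le
\sum_x\big|E_\mu\big[(S_1\bs(w_1))_x\,(S_2\bs(w_2))_x\,R_x\big]\big|
+C\ell D(\mu)+C\ell bN^d.
\]
The sum on the right is at most
$E_\mu\big[|S_1\bs(w_1)|^2+|S_2\bs(w_2)|^2\big]$, and Lemma \ref{l:block}
finishes the proof of (i).

(ii) For $q=(v,w,v',w')$ put
$(s_1,s_2,s_3,s_4)=(\sigma_x(v),\sigma_x(w),-\sigma_x(v'),-\sigma_x(w'))$. The
collision current is proportional to
\begin{equation}\label{J}
J_x:=\frac12\prod_{i=1}^4(1+s_i)-\frac12\prod_{i=1}^4(1-s_i)
=\ip{\gamma_q,\sigma_x}+\sum_{i_1<i_2<i_3}s_{i_1}s_{i_2}s_{i_3}.
\end{equation}
It equals $\pm8$ if all the $s_i$ equal $\pm1$, and it vanishes otherwise. Thus
$J_x\circ\tau_{x,q}=-J_x$, and \eqref{delta} gives
$\sum_x|E_\mu[J_x]|\le4D(\mu)$. Each of the four cubic terms in \eqref{J} is
bounded by (i) with $\lambda=0$ and $b=0$.
\end{proof}

\section{Admissible velocity sets}\label{s:V}

\subsection{Proof of Proposition \ref{p}}

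(i) The configurations with a single particle, of a given velocity, form an
ensemble. Let $F$ be the first coordinate of its position. Then
$\operatorname{Var}(F)=M(M+1)/3$ and $E[F(-L_MF)]\le1$. Hence $\kappa\ge2$.

(ii) Suppose that $\cV$ lies in a translate of a lattice. Then $\cM$ is spanned
by integer vectors, and hence so is $\cM^\perp$. Let $k\in\cM^\perp\cap\Z^\cV$
have positive and negative parts $k^\pm$. In a large box, take one configuration
with $k^+(v)$ particles of each velocity $v$ and another with $k^-(v)$. They lie
in the same ensemble. For $g\in\cK$, the function $F=\sum_x\ip{g,\eta_x}$
satisfies $L_MF=0$, so it is constant on this ensemble by Assumption \ref{a:sg}.
Therefore $\ip{g,k}=0$, which proves $\cK\subset\cM$.

Conversely, $\cK$ is defined by linear equations with integer coefficients. If
$\cK=\cM$, then $\cM$ has a basis $1,g_1,\dots,g_d$ of integer-valued functions.
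The map $(g_1,\dots,g_d):\cV\to\Z^d$ extends to an invertible affine map. \qed

\subsection{Condition \eqref{cond} cannot be omitted}\label{s:ex}

Let $d=1$ and $\cV=\{\pm1,\pm\sqrt2\}$. By \cite[Proposition 2.6]{MTX}, both
assumptions hold, with $\kappa=7$. The only collisions turn the pair $\pm1$ into
the pair $\pm\sqrt2$ or vice versa. So every odd function lies in $\cK$, and
$\Pi v^3=v^3$. On the other hand,
$\Pi_0v^3=\big(\sum_w w^4/\sum_w w^2\big)\,v=\frac53v$. Define
\[
\beta(t,\xi)=\tfrac35\,\partial_\xi\log\big(2+e^{-4\pi^2t}\cos2\pi\xi\big),
\qquad \bphi=(0,3\beta).
\]
The argument of the logarithm solves the heat equation, so
$\partial_t\beta=\partial_\xi^2\beta+\frac53\partial_\xi(\beta^2)$. Since
$A_\cV=\operatorname{diag}(\frac12,\frac13)$, we have $u=v\beta$ and
$B(u)=v^3\partial_\xi(\beta^2)$. Thus $u$ solves \eqref{E0}, and $\bphi$ is a
smooth solution of \eqref{Ephi}. But
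\[
\Pi B(u)-\Pi_0B(u)=\big(v^3-\tfrac53v\big)\,\partial_\xi(\beta^2)\not\equiv0.
\]
Take $\mu^N=\nu_0^N$, any $T>0$ and any $a\in(0,\frac19)$. Then all the
hypotheses of \cite[Theorem 2.7]{MTX} are met, and by Corollary \ref{c} its
conclusion \eqref{concl} fails.

\begin{rem}
There is also an example which does not rely on \cite[Proposition 2.6]{MTX}. The
set $\cV=\{0,1,\sqrt2\}$ has no collisions, so $\cK=\R^\cV$. Mass and momentum
determine the number of particles of each velocity. Hence Assumption \ref{a:sg}
holds with $\kappa=2$, because the symmetric exclusion process on an interval of
length $M$ has a spectral gap of order $M^{-2}$, uniformly in the number of
particles \cite{Q}. The function $v^3$ is not affine on $\cV$. So a local smooth
solution of \eqref{E0} with $u(0,\xi,v)=v\cos2\pi\xi$ violates \eqref{cond} at
$t=0$.
\end{rem}

\end{document}
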